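\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newenvironment{proof}{{\bf Proof}:}{\vskip 5mm}
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{problem}[proposition]{Problem}
\newtheorem{construction}[proposition]{Construction}
\renewcommand{\thesubsection}{\arabic{subsection}}
\newcommand{\sr}{\rightarrow}
\newcommand{\st}{\rightsquigarrow}
\newcommand{\red}{\rightsquigarrow^{*}}
\newcommand{\ls}{\lambda{*}}
\newcommand{\cc}{{:}}
\newcommand{\s}[1]{\mathsf{#1}}

\begin{document}
\parskip = 2mm
\begin{center}
{\bf\Large Fixed-point combinators from a type of all types}

\vspace{3mm}
{\large\bf Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
Whether a type of all types yields a fixed-point combinator, and not only a sequence of looping combinators, has been asked since 1986. We show that it does in Martin-L\"of type theory with W-types, and also in Martin-L\"of type theory with the eliminator K. In both cases we construct a closed term $Y$ such that $Y\,A\,f$ reduces to $f\,(Y\,A\,f)$, type annotations included. For the pure system $\ls$, whose only type former is the dependent product, we do not decide the question. We prove that $\ls$ has a fixed-point combinator if and only if it defines case analysis on one type of trees, and if and only if some typable term diverges in bounded space under weak head reduction.
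\end{abstract}

\tableofcontents

\subsection{Introduction}

A dependent type theory whose universe $*$ satisfies $*:*$ is inconsistent as a logic \cite{Girard}. It is still a reasonable programming language, and one would like to know what kind of recursion the inconsistency provides. General recursion is expressed by a {\em fixed-point combinator}, a closed term $Y$ of type
$$\tau=\Pi A\cc *.\,(A\sr A)\sr A$$
such that $Y\,A\,f$ is convertible to $f\,(Y\,A\,f)$.

Meyer and Reinhold \cite{MR} proposed to extract such a term from Girard's paradox. Their plan needed the proof of the paradox to reduce to itself, which it does not \cite{Coq86}. Howe \cite{Howe} obtained instead a sequence of {\em looping combinators} $Y_0,Y_1,\dots$ with $Y_n\,A\,f$ convertible to $f\,(Y_{n+1}\,A\,f)$. Coquand and Herbelin \cite{CH} produced such a sequence from any proof of falsity in a non-dependent logical pure type system. Barthe and Coquand \cite{BC} showed that Hurkens' paradox \cite{Hurkens} gives a fixed-point combinator if conversion disregards the domains of abstractions. When the domains are compared this argument fails, because they grow at each unfolding. The question was raised for dependently typed languages in general in \cite{Forum}, where no positive answer was given. For the pure calculus with judgemental equality it is still listed as apparently open in \cite{Inv}.

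In this paper we answer it for the theories that have one of two standard ingredients of Martin-L\"of type theory. Theorem \ref{main1} states that $*:*$ together with W-types, or together with identity types and Streicher's K \cite{Streicher}, gives a closed term $Y$ such that $Y\,A\,f$ {\em reduces} to $f\,(Y\,A\,f)$. No annotation is erased and no $\eta$-rule is used. It follows that in these theories every recursive type equation has a solution up to conversion and every untyped $\lambda$-term is typable.

The paradoxes behind this theorem are known. The first is Coquand's paradox of trees \cite{Coq92}. The second is Russell's paradox with K, written out by Qu \cite{Qu}. Prawitz \cite[Appendix B]{Prawitz} observed that naive comprehension, with a rule cancelling its introduction against its elimination, has a cyclic proof. Coquand \cite{Coq23} obtained a term that reduces to itself after postulating a retraction for a type operator that is not strictly positive. What we add is that Prawitz's rule is derivable, on open terms, from either of the two standard ingredients.

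We fall short of the original problem, which concerns the pure system $\ls$. For this system we prove Theorem \ref{main2}, which lists several conditions equivalent to the existence of a fixed-point combinator. One of them is that case analysis can be defined on a single strictly positive type. Another is that some typable term has an infinite weak head reduction of bounded size. Thus the plan of \cite{MR} can be carried out for {\em any} term that returns to itself under weak head reduction. If there is no such term, then there is no fixed-point combinator of any shape.

In Section \ref{general} we fix the conventions and relate fixed-point combinators to retractions. In Section \ref{compr} we construct comprehension structures and prove Theorem \ref{main1}.

In Section \ref{labels} we translate $\ls$ into itself so that every weak head step emits one application of a variable $f$. The method of \cite{CH} assumes that types do not depend on proofs. With dependent types an inserted $f$ would destroy the conversions needed for typing. We therefore attach to each type a label that its elements ignore, and we pass every argument twice. One copy is left unchanged and is used in types. The other is typed by the label and emits $f$. In the final Section \ref{pure} we apply this translation to prove Theorem \ref{main2}.

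\subsection{Some general remarks on $\ls$ and its extensions}
\label{general}

The terms of $\ls$ are given by the grammar
$$M,N,A,B\ ::=\ *\ \mid\ x\ \mid\ \Pi x\cc A.B\ \mid\ \lambda x\cc A.M\ \mid\ M\,N$$
and are identified up to renaming of bound variables. We write $\st$ for one step of $\beta$-reduction at any position, including inside annotations. We write $\red$ for its reflexive and transitive closure and $\equiv$ for the generated equivalence. A {\em weak head step} is a step
$$(\lambda x\cc A.M)\,N\,N_1\cdots N_k\ \st\ M[N/x]\,N_1\cdots N_k .$$
Typing is that of the pure type system with one sort $*$, the axiom $*:*$ and the rule $(*,*,*)$. A term is {\em legal} in $\Gamma$ if it has a type in $\Gamma$.

We use the following properties of $\ls$ from \cite[Section 5]{Bar}. Reduction is confluent. Typing is preserved by weakening, substitution and reduction, and the generation lemma holds. Any two types of a term are convertible, and the type of a legal term has type $*$. Convertible products have convertible domains and convertible codomains. We also use Girard's theorem that there is a closed term
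$$\bot:\Pi X\cc *.\,X$$
(see \cite{Girard}, \cite{Hurkens}).

An {\em extension} of $\ls$ adds constants with closed types and reduction rules for them. The relations $\st$, $\red$ and $\equiv$ then include the new rules. The system $\ls$ counts as an extension of itself.

To shorten formulas we define a term of a stated product type by an equation $t\,x_1\cdots x_n=M$. This means that $t$ is the iterated abstraction of $M$, with the domains read from the stated type.

\begin{definition}
A fixed-point combinator is a closed term $Y:\tau$ such that $Y\,A\,f\equiv f\,(Y\,A\,f)$ for variables $A$ and $f$. It is called reducing if $Y\,A\,f\red f\,(Y\,A\,f)$.
\end{definition}

\begin{definition}
Let $B$ and $C$ be types in a context $\Gamma$. We say that $B$ is a retract of $C$ if there are terms $s:B\sr C$ and $r:C\sr B$ in $\Gamma$ such that $r\,(s\,x)\equiv x$ for a fresh variable $x$. The retraction is called reducing if $r\,(s\,x)\red x$.
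\end{definition}
A retract of a retract is a retract, by composition.

\begin{lemma}\label{curry}
Suppose that in an extension of $\ls$ there is a type $H$ in the context $A:*$ such that $H\sr A$ is a retract of $H$. Then the extension has a fixed-point combinator. If the retraction is reducing then so is the combinator.
\end{lemma}
\begin{proof}
In the context $A:*,\ f:A\sr A$ set
$$\omega=\lambda h\cc H.\,f\,(r\,h\,h)\ :\ H\sr A,\qquad Z=\omega\,(s\,\omega)\ :\ A .$$
Then
\begin{equation}\label{eqZ}
Z\ \st\ f\,(r\,(s\,\omega)\,(s\,\omega))\ \equiv\ f\,(\omega\,(s\,\omega))\ =\ f\,Z .
\end{equation}
Define $O:\tau\sr\tau$ by $O\,y\,B\,g=g\,(y\,B\,g)$, and let $Y=Z[\tau/A,\,O/f]$. This is a closed term of type $\tau$. By (\ref{eqZ}) we have $Y\equiv O\,Y$, and therefore
$$Y\,A\,f\ \equiv\ O\,Y\,A\,f\ \red\ f\,(Y\,A\,f).$$
If the retraction is reducing then each $\equiv$ in this proof can be replaced by $\red$.
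\end{proof}

\begin{lemma}\label{conseq}
In an extension of $\ls$ with a fixed-point combinator one has:
\begin{enumerate}
\item for every $F:*\sr *$ there is a type $T$ in the same context such that $T\equiv F\,T$,
\item there is a closed $\Theta:\tau$ such that $\Theta\,A\,f$ reduces to $f\,(\Theta\,A\,f)$ in three weak head steps,
\item there is a closed type $D$ such that every untyped $\lambda$-term has type $D$ when all its bound variables are annotated by $D$ and all its free variables are declared of type $D$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first assertion take $T=Y\,{*}\,F$, which is well typed because $*:*$.

For the second choose a closed $H\equiv H\sr\tau$. Define $\theta:H\sr\tau$ by $\theta\,x\,A\,f=f\,(x\,x\,A\,f)$. By conversion $\theta$ also has type $H$, and we take $\Theta=\theta\,\theta$.

For the third choose a closed $D\equiv D\sr D$. Then argue by induction on the untyped term, using the conversion rule at each abstraction and each application.
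\end{proof}

\subsection{Comprehension structures}
\label{compr}

\begin{definition}
A comprehension structure in an extension of $\ls$ is a collection of closed terms
\begin{enumerate}
\item $V:*$,
\item $\s{mem}:V\sr V\sr *$, where we write $u\in v$ for $\s{mem}\,u\,v$,
\item $\s{set}:(V\sr *)\sr V$,
\item $\s{in}:\Pi P\cc V{\sr}*.\ \Pi u\cc V.\ P\,u\sr (u\in\s{set}\,P)$,
\item $\s{out}:\Pi P\cc V{\sr}*.\ \Pi u\cc V.\ (u\in\s{set}\,P)\sr P\,u$,
\end{enumerate}
such that for variables $P,u,k$ one has
\begin{equation}\label{eqcompr}
\s{out}\,P\,u\,(\s{in}\,P\,u\,k)\ \red\ k .
\end{equation}
\end{definition}

\begin{lemma}\label{russell}
An extension of $\ls$ with a comprehension structure has a reducing fixed-point combinator.
\end{lemma}
\begin{proof}
In the context $A:*$ set
$$N=\lambda u\cc V.\,(u\in u)\sr A,\qquad c=\s{set}\,N,\qquad H=(c\in c).$$
Then $N\,c\equiv H\sr A$. Hence $s=\s{in}\,N\,c$ has type $(H\sr A)\sr H$, and $r=\s{out}\,N\,c$ has type $H\sr(H\sr A)$. By (\ref{eqcompr}) they form a reducing retraction, and Lemma \ref{curry} applies.
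\end{proof}

\begin{definition}
A tree structure in an extension of $\ls$ is a collection of closed terms
\begin{enumerate}
\item $V:*$,
\item $\s{tree}:\Pi X\cc *.\,(X\sr V)\sr V$,
\item $\s{case}:V\sr(\Pi X\cc *.\,(X\sr V)\sr *)\sr *$,
\end{enumerate}
such that for variables $X,g,C$ one has
\begin{equation}\label{eqcase}
\s{case}\,(\s{tree}\,X\,g)\,C\ \equiv\ C\,X\,g .
\end{equation}
\end{definition}
A tree structure is not required to have any recursion or induction principle.

\begin{problem}
Given a tree structure, to construct a comprehension structure.
\end{problem}
\begin{construction}\rm\label{treecompr}
We keep $V$. A predicate $P$ is represented by a tree that has one child for each $w:V$, and below this child one copy of $w$ for each element of $P\,w$:
$$\s{set}\,P=\s{tree}\,V\,\bigl(\lambda w\cc V.\ \s{tree}\,(P\,w)\,(\lambda k\cc P\,w.\ w)\bigr).$$
Define $\s{ch}:V\sr(V\sr *)\sr *$ and $\s{all}:V\sr(V\sr *)\sr *$ by
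\begin{align*}
\s{ch}\,v\,Q&=\s{case}\,v\,(\lambda X\cc *.\,\lambda g\cc X{\sr}V.\ \Pi a\cc X.\,Q\,(g\,a)),\\
\s{all}\,v\,Q&=\s{ch}\,v\,(\lambda v'\cc V.\ \s{ch}\,v'\,Q).
\end{align*}
By (\ref{eqcase}) we have $\s{ch}\,(\s{tree}\,X\,g)\,Q\equiv\Pi a\cc X.\,Q\,(g\,a)$. Applying this twice we get
\begin{align*}
\s{all}\,(\s{set}\,P)\,Q\ &\equiv\ \Pi w\cc V.\ \s{ch}\,\bigl(\s{tree}\,(P\,w)\,(\lambda k\cc P\,w.\,w)\bigr)\,Q\\
&\equiv\ \Pi w\cc V.\ P\,w\sr Q\,w .
\end{align*}
Now set
$$\s{mem}\,u\,v=\Pi Q\cc V{\sr}*.\ \s{all}\,v\,Q\sr Q\,u .$$
Then
\begin{equation}\label{eqmem}
(u\in\s{set}\,P)\ \equiv\ \Pi Q\cc V{\sr}*.\ (\Pi w\cc V.\,P\,w\sr Q\,w)\sr Q\,u .
\end{equation}
In view of (\ref{eqmem}) the following terms have the required types:
\begin{align*}
\s{in}\,P\,u\,k&=\lambda Q\cc V{\sr}*.\ \lambda h\cc(\Pi w\cc V.\,P\,w\sr Q\,w).\ h\,u\,k,\\
\s{out}\,P\,u\,m&=m\,P\,(\lambda w\cc V.\,\lambda k'\cc P\,w.\ k').
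\end{align*}
Finally,
$$\s{out}\,P\,u\,(\s{in}\,P\,u\,k)\ \red\ (\lambda w\cc V.\,\lambda k'\cc P\,w.\ k')\,u\,k\ \red\ k .$$
This completes Construction \ref{treecompr}.
\end{construction}

Let $\ls\s{W}$ be the extension of $\ls$ by W-types. It has the following constants, each of which also takes the parameters $A:*$ and $B:A\sr *$, omitted from the notation:
\begin{align*}
\s{W}&:*,\\
\s{sup}&:\Pi a\cc A.\,(B\,a\sr\s{W})\sr\s{W},\\
\s{rec}&:\Pi E\cc\s{W}{\sr}*.\ \bigl(\Pi a\cc A.\,\Pi g\cc B\,a{\sr}\s{W}.\,(\Pi b\cc B\,a.\,E\,(g\,b))\sr E\,(\s{sup}\,a\,g)\bigr)\\
&\qquad\sr\Pi w\cc\s{W}.\,E\,w .
\end{align*}
Its reduction rule is
$$\s{rec}\,E\,d\,(\s{sup}\,a\,g)\ \st\ d\,a\,g\,(\lambda b\cc B\,a.\ \s{rec}\,E\,d\,(g\,b)).$$

\begin{problem}
To construct a tree structure in $\ls\s{W}$.
\end{problem}
\begin{construction}\rm\label{wtree}
Take the parameters $A=*$ and $B=\lambda X\cc *.\,X$. Set $V=\s{W}$, $\s{tree}=\s{sup}$ and
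$$\s{case}\,v\,C=\s{rec}\,(\lambda w\cc V.\,*)\,(\lambda X\cc *.\,\lambda g\cc X{\sr}V.\,\lambda h\cc X{\sr}*.\ C\,X\,g)\,v .$$
The reduction rule gives $\s{case}\,(\s{tree}\,X\,g)\,C\red C\,X\,g$, since the recursive call is bound to $h$ and discarded.
\end{construction}

Let $\ls\s{K}$ be the extension of $\ls$ by identity types with the eliminators J and K. Its constants are as follows, where the parameters $A:*$ and $a:A$ are written as subscripts:
\begin{align*}
\s{Id}&:\Pi A\cc *.\ A\sr A\sr *,\qquad\qquad \s{refl}_{A,a}:\s{Id}\,A\,a\,a,\\
\s{J}_{A,a}&:\Pi E\cc(\Pi b\cc A.\,\s{Id}\,A\,a\,b\sr *).\ E\,a\,\s{refl}_{A,a}\sr\Pi b\cc A.\,\Pi e\cc\s{Id}\,A\,a\,b.\ E\,b\,e,\\
\s{K}_{A,a}&:\Pi E\cc(\s{Id}\,A\,a\,a\sr *).\ E\,\s{refl}_{A,a}\sr\Pi e\cc\s{Id}\,A\,a\,a.\ E\,e .
\end{align*}
Its reduction rules are $\s{J}\,E\,d\,b\,\s{refl}\st d$ and $\s{K}\,E\,d\,\s{refl}\st d$.

\begin{problem}
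To construct a comprehension structure in $\ls\s{K}$.
\end{problem}
\begin{construction}\rm\label{kcompr}
Set
$$V=(\Pi X\cc *.\,X\sr *)\sr *,\qquad S=V\sr * .$$
Define $\s{cast}:\Pi X\cc *.\ \s{Id}\,{*}\,X\,S\sr X\sr S$ by
$$\s{cast}\,X\,e\,x=\s{J}_{*,X}\,(\lambda Z\cc *.\,\lambda e'\cc\s{Id}\,{*}\,X\,Z.\ Z)\,x\,S\,e .$$
Then
\begin{equation}\label{eqcast}
\s{cast}\,S\,\s{refl}_{*,S}\,P\ \red\ P .
\end{equation}
Set
\begin{align*}
\s{set}\,P&=\lambda C\cc(\Pi X\cc *.\,X\sr *).\ C\,S\,P,\\
\s{mem}\,u\,v&=v\,(\lambda X\cc *.\,\lambda x\cc X.\ \Pi e\cc\s{Id}\,{*}\,X\,S.\ \s{cast}\,X\,e\,x\,u).
\end{align*}
Then
$$(u\in\s{set}\,P)\ \equiv\ \Pi e\cc\s{Id}\,{*}\,S\,S.\ \s{cast}\,S\,e\,P\,u .$$
By this and (\ref{eqcast}) the following terms have the required types:
\begin{align*}
\s{in}\,P\,u\,k&=\s{K}_{*,S}\,(\lambda e\cc\s{Id}\,{*}\,S\,S.\ \s{cast}\,S\,e\,P\,u)\,k,\\
\s{out}\,P\,u\,m&=m\,\s{refl}_{*,S}.
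\end{align*}
Condition (\ref{eqcompr}) follows from the reduction rule for $\s{K}$. This completes Construction \ref{kcompr}.
\end{construction}

\begin{theorem}\label{main1}
Each of $\ls\s{W}$ and $\ls\s{K}$ has a closed term $Y:\tau$ such that
$$Y\,A\,f\ \red\ f\,(Y\,A\,f).$$
In each of them every $F:*\sr *$ has a fixed point up to conversion, and every untyped $\lambda$-term can be annotated so as to become legal.
\end{theorem}
\begin{proof}
The first system has a comprehension structure by Constructions \ref{wtree} and \ref{treecompr}, and the second by Construction \ref{kcompr}. It remains to apply Lemmas \ref{russell} and \ref{conseq}.
\end{proof}

\begin{remark}\rm
Every conversion used so far is a chain of well-typed instances of the computation rules. Therefore the same terms give a fixed-point combinator in the presentations with judgemental equality, with or without $\eta$, and in any theory that has further type formers.
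\end{remark}

\subsection{The labelled translation of $\ls$}
\label{labels}

From now on we work in pure $\ls$. Fix variables $R$ and $f$ that do not occur in the terms to be translated.

The first step replaces each type by a pair of types. The first component determines the elements and the second is a label. For contexts, labels of this kind are Voevodsky's presheaf extension of a C-system \cite{Voe}. For a universe they appear among the syntactic models of Boulier, P\'edrot and Tabareau \cite{BPT}. We need only non-dependent pairs of types, and these are definable. Set
$$U=(*\sr *\sr *)\sr *,\qquad \langle A,B\rangle=\lambda z\cc *{\sr}*{\sr}*.\ z\,A\,B,$$
$$\s{El}\,u=u\,(\lambda a\cc *.\,\lambda b\cc *.\,a),\qquad \s{St}\,u=u\,(\lambda a\cc *.\,\lambda b\cc *.\,b).$$
Then $\s{El}\,\langle A,B\rangle\red A$ and $\s{St}\,\langle A,B\rangle\red B$.

Define $M^\circ$ by recursion on raw terms:
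$$*^\circ=\langle U,R\rangle,\qquad x^\circ=x,\qquad (M\,N)^\circ=M^\circ N^\circ,\qquad(\lambda x\cc A.M)^\circ=\lambda x\cc\s{El}\,A^\circ.\,M^\circ,$$
$$(\Pi x\cc A.B)^\circ=\bigl\langle\,\Pi x\cc\s{El}\,A^\circ.\,\s{El}\,B^\circ,\ \ L(A,B)\sr R\,\bigr\rangle,$$
where
$$L(A,B)=\Pi x\cc\s{El}\,A^\circ.\ (\s{St}\,A^\circ\sr R)\sr\s{St}\,B^\circ\sr R .$$
The label $\s{St}\,A^\circ$ will be the type of the stacks against which terms of type $A$ are evaluated. For a context $\Gamma$ let $\Gamma^\circ$ be $R:*$ followed by the declarations $x:\s{El}\,A^\circ$ for $x:A$ in $\Gamma$.

\begin{lemma}\label{static}
One has:
\begin{enumerate}
\item $(M[N/x])^\circ=M^\circ[N^\circ/x]$,
\item if $M\equiv N$ then $M^\circ\equiv N^\circ$,
\item if $\Gamma\vdash M:A$ then $\Gamma^\circ\vdash M^\circ:\s{El}\,A^\circ$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first assertion is proved by induction on $M$. It shows that a $\beta$-redex and its contractum are translated to a $\beta$-redex and its contractum. Since the translation is compositional, $M\st N$ implies $M^\circ\red N^\circ$, which gives the second assertion.

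The third is proved by induction on the derivation. Note that $\s{El}\,*^\circ\red U$. Hence for a premise $\Gamma\vdash A:*$ the inductive hypothesis gives $A^\circ:U$, and so $\s{El}\,A^\circ$ and $\s{St}\,A^\circ$ are types. This settles the variable and weakening rules. Together with the second assertion it settles the conversion rule.

For the axiom and the product rule, the translated term is a pair of types. It therefore has type $U\equiv\s{El}\,*^\circ$.

For abstraction and application we use
$$\s{El}\,(\Pi x\cc A.B)^\circ\ \red\ \Pi x\cc\s{El}\,A^\circ.\,\s{El}\,B^\circ .$$
The left hand side is a type by the inductive hypothesis, and the right hand side is a type because reduction preserves typing. So the conversion rule applies in both directions. In the case of an application $M\,N$ the resulting type $(\s{El}\,B^\circ)[N^\circ/x]$ equals $\s{El}\,(B[N/x])^\circ$ by the first assertion.
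\end{proof}

The second step is the call-by-name continuation-passing translation in which a continuation is a stack of arguments (see \cite{SR}). We modify it so that each argument $N$ is accompanied on the stack by $N^\circ$.

Choose a new variable $\hat x$ for each variable $x$. Let $\Gamma^+$ be the context $R:*,\ f:R\sr R$ followed, for each $x:A$ in $\Gamma$, by
$$x:\s{El}\,A^\circ,\qquad \hat x:\s{St}\,A^\circ\sr R .$$
By Lemma \ref{static} this is a valid context whenever $\Gamma$ is, and it contains $\Gamma^\circ$.

\begin{definition}\label{trace}
Let $M$ be legal in $\Gamma$. An instrumented form of $M$ in $\Gamma$ is any term $[M]$ obtained by the following recursion:
\begin{enumerate}
\item $[x]=\hat x$,
\item $[*]=[\Pi x\cc A.B]=\lambda\rho\cc R.\,\rho$,
\item if $\Gamma,x\cc A\vdash P:B$ then
\begin{align*}
[\lambda x\cc A.P]=\lambda\pi&\cc L(A,B){\sr}R.\\
&\pi\,\bigl(\lambda x\cc\s{El}\,A^\circ.\ \lambda\hat x\cc\s{St}\,A^\circ{\sr}R.\ \lambda\rho\cc\s{St}\,B^\circ.\ f\,([P]\,\rho)\bigr),
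\end{align*}
\item if $\Gamma\vdash P:\Pi x\cc A.B$ and $\Gamma\vdash N:A$ then
$$[P\,N]=\lambda\rho\cc\s{St}\,(B[N/x])^\circ.\ [P]\,\bigl(\lambda k\cc L(A,B).\ k\,N^\circ\,[N]\,\rho\bigr).$$
\end{enumerate}
\end{definition}
Instrumented forms exist by the generation lemma. They depend on the choice of $B$ in the third clause and of $A$ and $B$ in the fourth.

\begin{lemma}\label{dynamic}
One has:
\begin{enumerate}
\item any two instrumented forms of $M$ in $\Gamma$ are convertible,
\item if $\Gamma\vdash M:T$ then $\Gamma^+\vdash[M]:\s{St}\,T^\circ\sr R$,
\item if $M$ is legal in $\Gamma,x\cc A,\Delta$ and $\Gamma\vdash N:A$, then the result of substituting $N^\circ$ for $x$ and $[N]$ for $\hat x$ in $[M]$ is an instrumented form of $M[N/x]$ in $\Gamma,\Delta[N/x]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each assertion is proved by induction on $M$.
\begin{enumerate}
\item Two choices of $B$ in the third clause are convertible by the uniqueness of types. In the fourth clause two choices of $\Pi x\cc A.B$ are convertible, hence so are their domains and their codomains. The chosen types enter $[M]$ only through their translations, and Lemma \ref{static}(2) applies.

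\item By the uniqueness of types and Lemma \ref{static}(2) it is enough to treat one type $T$ of $M$. For a variable we take its declared type. For $*$ and for a product we take $T=*$ and use $\s{St}\,*^\circ\equiv R$. In the other two cases we use
\begin{equation}\label{eqst}
\s{St}\,(\Pi x\cc A.B)^\circ\ \equiv\ L(A,B)\sr R .
\end{equation}
For $\lambda x\cc A.P$ the inductive hypothesis gives $f\,([P]\,\rho):R$. So the argument of $\pi$ has type $L(A,B)$, and the whole term has type $(L(A,B)\sr R)\sr R$, as required by (\ref{eqst}).

For $P\,N$ we have $N^\circ:\s{El}\,A^\circ$ by Lemma \ref{static}(3) and $[N]:\s{St}\,A^\circ\sr R$ by the inductive hypothesis. By Lemma \ref{static}(1) the term $k\,N^\circ\,[N]$ has type $\s{St}\,(B[N/x])^\circ\sr R$. So the argument of $[P]$ has type $L(A,B)\sr R$, and by (\ref{eqst}) the term $[P]$ can be applied to it.

\item For $M=x$ the result is $[N]$, which remains an instrumented form of $N$ after weakening. For other variables, for $*$ and for products there is nothing to prove. In the last two clauses of Definition \ref{trace} we choose for $M[N/x]$ the types obtained by substituting $N$ for $x$ in the types chosen for $M$. This is allowed because substitution preserves typing. A term of the form $C^\circ$ does not contain $\hat x$, and the substitution turns it into $(C[N/x])^\circ$ by Lemma \ref{static}(1). The remaining subterms are covered by the inductive hypothesis.
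\end{enumerate}
\end{proof}

\begin{lemma}\label{tick}
Let $M$ be legal in $\Gamma$ and let $M\st M'$ be a weak head step. Then for all instrumented forms of $M$ and $M'$ and every term $\sigma$ one has
$$[M]\,\sigma\ \equiv\ f\,([M']\,\sigma).$$
\end{lemma}
\begin{proof}
By Lemma \ref{dynamic}(1) we may choose the instrumented forms. We proceed by induction on the number of arguments that follow the contracted redex.

Let $M=(\lambda x\cc A.P)\,N$. By the generation lemma and the conversion rule we have $\Gamma\vdash N:A$ and $\Gamma,x\cc A\vdash P:B$ for some $B$. Use these $A$ and $B$ in both clauses. Omitting the annotations, we get
\begin{align*}
[M]\,\sigma\ &\st\ [\lambda x\cc A.P]\,(\lambda k.\,k\,N^\circ\,[N]\,\sigma)\\
&\st\ (\lambda k.\,k\,N^\circ\,[N]\,\sigma)\,(\lambda x.\,\lambda\hat x.\,\lambda\rho.\,f\,([P]\,\rho))\ \red\ f\,(P'\,\sigma),
\end{align*}
where $P'$ is obtained from $[P]$ by substituting $N^\circ$ for $x$ and $[N]$ for $\hat x$. By Lemma \ref{dynamic}(3), $P'$ is an instrumented form of $M'$.

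Let $M=P\,N$ and $M'=P_1\,N$, where $P\st P_1$ is a weak head step. Since reduction preserves typing, we may use the same $A$ and $B$ for both applications. Put $\sigma'=\lambda k\cc L(A,B).\,k\,N^\circ\,[N]\,\sigma$. By the inductive hypothesis,
$$[M]\,\sigma\ \equiv\ [P]\,\sigma'\ \equiv\ f\,([P_1]\,\sigma')\ \equiv\ f\,([M']\,\sigma).$$
\end{proof}

\subsection{Fixed-point combinators in the pure system $\ls$}
\label{pure}

\begin{lemma}\label{cycle}
Suppose that a legal term of $\ls$ reduces to itself in $p\ge 1$ weak head steps. Then there is a closed $Z:\tau$ such that $Z\,A\,f\equiv f^{p}\,(Z\,A\,f)$.
\end{lemma}
\begin{proof}
Let $\Gamma\vdash M:T$ be such a term. By Lemma \ref{dynamic}(2) the term $G=[M]\,(\bot\,(\s{St}\,T^\circ))$ has type $R$ in $\Gamma^+$. Applying Lemma \ref{tick} $p$ times we get $G\equiv f^{p}\,G$.

Now eliminate the declarations that follow $R$ and $f$ in $\Gamma^+$, from left to right, by substituting $\bot\,C$ for a variable of type $C$. This preserves typing and conversion. It produces a term $G':R$ in the context $R:*,\ f:R\sr R$ with $G'\equiv f^{p}\,G'$. Take $Z=\lambda R\cc *.\,\lambda f\cc R{\sr}R.\,G'$.
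\end{proof}

\begin{lemma}\label{period}
Suppose that $p\ge 1$ and that a closed $Z:\tau$ satisfies $Z\,A\,f\equiv f^{p}\,(Z\,A\,f)$. Then $\ls$ has a fixed-point combinator.
\end{lemma}
\begin{proof}
For types $B$ and $C$ let $B\times C=\Pi E\cc *.\,(B\sr C\sr E)\sr E$. Then $B$ is a retract of $B\times C$ by means of
$$s\,b=\lambda E\cc *.\,\lambda k\cc B{\sr}C{\sr}E.\ k\,b\,(\bot\,C),\qquad r\,z=z\,B\,(\lambda b\cc B.\,\lambda c\cc C.\,b),$$
and symmetrically $C$ is a retract of $B\times C$.

In the context $A:*$ set
$$F=\lambda X\cc *.\ X\times(X\sr A),\qquad H=Z\,{*}\,F .$$
Then $H\equiv F^{p}H$. In the sequence
$$H\sr A,\quad F\,H,\quad F^{2}H,\quad\dots,\quad F^{p}H$$
each type is a retract of the next one. Therefore $H\sr A$ is a retract of $H$, and Lemma \ref{curry} applies.
\end{proof}

\begin{theorem}\label{main2}
The following conditions on $\ls$ are equivalent:
\begin{enumerate}
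\item there is a fixed-point combinator,
\item there is a reducing fixed-point combinator,
\item there is a tree structure,
\item there is a comprehension structure,
\item every untyped $\lambda$-term can be annotated so as to become legal,
\item some legal term has an infinite weak head reduction in which the size of the terms is bounded,
\item for some $p\ge 1$ there is a closed $Z:\tau$ with $Z\,A\,f\equiv f^{p}\,(Z\,A\,f)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1)$\Rightarrow$(3). By Lemma \ref{conseq}(1) there is a closed type $V$ with
$$V\equiv(\Pi X\cc *.\,(X\sr V)\sr *)\sr * .$$
Set $\s{tree}\,X\,g=\lambda C\cc(\Pi X'\cc *.\,(X'\sr V)\sr *).\ C\,X\,g$ and $\s{case}\,v\,C=v\,C$. Then (\ref{eqcase}) holds by $\beta$-reduction.

(3)$\Rightarrow$(4) is Construction \ref{treecompr}, (4)$\Rightarrow$(2) is Lemma \ref{russell}, and (2)$\Rightarrow$(1) is clear.

(1)$\Rightarrow$(5) is Lemma \ref{conseq}(3).

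(5)$\Rightarrow$(6). Some term $(\lambda x\cc A.\,x\,x)\,(\lambda x\cc B.\,x\,x)$ is legal. Its weak head reduct $(\lambda x\cc B.\,x\,x)\,(\lambda x\cc B.\,x\,x)$ reduces to itself in one weak head step.

(6)$\Rightarrow$(7). Reduction creates no free variables. Up to renaming of bound variables there are only finitely many terms of bounded size with free variables in a given finite set. So some term occurs twice in the reduction. This term is legal, and Lemma \ref{cycle} applies.

(7)$\Rightarrow$(1) is Lemma \ref{period}.
\end{proof}

\begin{remark}\rm
We do not know whether these conditions hold. A positive answer requires only the case analysis (\ref{eqcase}). A negative answer would mean that every diverging weak head evaluation of a legal term of $\ls$ produces arbitrarily large terms. By Theorem \ref{main1}, a proof of the negative answer would have to break down as soon as W-types or K are added.
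\end{remark}

\end{document}
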